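\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\BPC}{BP^{(\!(C_4)\!)}}
\newcommand{\MUC}{MU^{(\!(C_4)\!)}}
\newcommand{\F}{\mathbb F_2}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\res}{res}

\title[The height-4 slice differentials]{The slice spectral sequence of $BP^{(\!(C_4)\!)}\langle 2\rangle$ via the Tate spectral sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hill, Shi, Wang and Xu that determines every differential in the slice spectral sequence of $BP^{(\!(C_4)\!)}\langle 2\rangle$. The computation is moved to the Tate spectral sequence. After $d_{15}$, an idempotent built from a norm reduces it to fifty periodic families of classes, whose cancellation can be read from one table.
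\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

At the prime $2$, quotients of the norms of Real bordism are connective models for Lubin--Tate theories with their finite group actions \cite{HS,BHSZ}. The main tool for computing their fixed points is the slice spectral sequence of Hill, Hopkins and Ravenel \cite{HHR}. Hill, Shi, Wang and Xu determined this spectral sequence for the height-$4$ theory
\[X=\BPC\langle 2\rangle.\]
We give a new proof of their result \cite[Theorem~1.2]{HSWX}, in the following form.

\begin{thm}\label{thm:main}
The differentials in the integer-graded slice spectral sequence of $X$ are as follows.
\begin{enumerate}
\item Suppose that the target of $d_r$ lies in stem $p$ and filtration at most $p+4$. Then the target group injects into the Tate spectral sequence of $X$ with $N_{C_2}^{C_4}(\bar r_3)$ inverted, so $d_r$ is determined there. The Tate differentials are those of Propositions~\ref{prop:12}--\ref{prop:7}, Proposition~\ref{prop:split} and Theorem~\ref{thm:L}.
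\item The differentials with target above this line are the $d_5$ and $d_{13}$ of Lemma~\ref{lem:upper} and the $d_{43}$ and $d_{53}$ of Proposition~\ref{prop:cross}.
\item The last nonzero differential is $d_{61}$, and $E_{62}=E_\infty$ is zero in filtrations $61$ and above.
\end{enumerate}
\end{thm}

The introduction of \cite{HSWX} also states a Lubin--Tate model and a periodicity theorem. These are proved there independently of the computation, and we do not reprove them.

\subsection{Motivation and earlier work}

The proof in \cite{HSWX} begins with the height-$2$ theory $\BPC\langle1\rangle$ of \cite{HHRKH}. It sorts the slices of $X$ into truncated copies of that theory, excludes differentials between the copies, and then establishes the longer differentials case by case on charts running through several hundred stems. To our knowledge it is the only complete proof in the literature. Later work gives conceptual derivations of parts of the answer: the region above the line of slope $1$ \cite{MSZ2}, the vanishing line for the periodic theory \cite{DLS}, differentials on orientation classes \cite{DHLLSWX}, and the $d_{43}$ together with some of the $d_{19}$ \cite{Wu}.

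The proof below uses neither charts nor the height-$2$ computation. It rests on three observations.
\begin{enumerate}
\item In the Tate spectral sequence most transfers lie in a summand on which restriction is injective. The pages through $E_{15}$ can then be computed as modules on a few generators.
\item On $E_{17}$, the norm of $\bar r_3^2+\bar r_3\gamma\bar r_3+\gamma\bar r_3^2$ is a unit times an idempotent. Its kernel carries only a transferred $d_{31}$. Its image consists of fifty periodic families.
\item Degrees, together with one constraint inherited from the slice spectral sequence, pair off forty-two of these families. The other eight form a single cycle, which yields $d_{51}$, $d_{55}$, $d_{59}$ and $d_{61}$ at once.
\end{enumerate}

Several ideas are borrowed. From \cite{HSWX} we take the restriction argument of Lemma~\ref{lem:res}, the principle that a normed differential forces classes to die, and the use of multiples of $a_\sigma$ to bound the differentials that cross the line of slope $1$. Normed differentials originate in \cite{HHRKH}. Duan, Li and Shi \cite{DLS} used the norm to kill the unit of the Tate spectral sequence and compared that spectral sequence with the slice spectral sequence. This method was applied at height $2$ in \cite{DKLLW}; see also \cite[Section~6]{DHLLSWX}. Inverting $a_\lambda$ is due to Meier, Shi and Zeng \cite{MSZ1}, and \cite{BHLSZ} exploits the resulting periodicity for the smaller quotient $\BPC\langle2,2\rangle$.

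\subsection{Summary of the contents}

Section~\ref{sec:prelim} lists the results we quote and fixes notation. Section~\ref{sec:compare} compares the two spectral sequences, and Section~\ref{sec:short} computes the Tate differentials through $d_{15}$. Section~\ref{sec:fifty} isolates the fifty families and Section~\ref{sec:match} cancels them. Section~\ref{sec:cross} returns to the slice spectral sequence and proves Theorem~\ref{thm:main}. Section~\ref{sec:summary} is an index of the differentials.

\section{Preliminaries}\label{sec:prelim}

\subsection{The slice spectral sequence}

Everything is localized at $2$. Let $\gamma$ generate $C_4$, and put $N=N_{C_2}^{C_4}$, $B=\BPC$ and $R=\MUC$. The spectrum $X$ is an $R$-module, hence a $B$-module up to homotopy. The map $B\to X$ induces the quotient map onto
\[\pi^e_*X=\Z_{(2)}[r_1,\gamma r_1,r_3,\gamma r_3],\qquad |r_i|=2i,\quad \gamma^2r_i=-r_i,\]
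which is an isomorphism below degree $14$. We quote the following standard facts.

\begin{enumerate}
\item[(A)] The slice associated graded of $X$ is $H\underline\Z\wedge S^0[C_4\cdot\bar r_1,C_4\cdot\bar r_3]$, and $\pi^{C_2}_{*\rho_2}R\cong\pi^e_{2*}R$. See \cite[Sections~5 and 6]{HHR} and \cite[Theorem~A]{BHLSZ}.
\item[(B)] The $\underline\Z$-homology groups of the spheres of actual representations form the ring
\[\Z[a_\sigma,a_\lambda,u_{2\sigma},u_\lambda]/(2a_\sigma,\ 4a_\lambda,\ a_\sigma^2u_\lambda-2a_\lambda u_{2\sigma})\]
for $C_4$, and $\Z[a_{\sigma_2},u_{2\sigma_2}]/(2a_{\sigma_2})$ for $C_2$ \cite{HHRKH}.
\item[(C)] In the slice spectral sequences of $R$ for $C_2$ and $C_4$, the first differentials on the powers of $u_{2\sigma_2}$ and $u_{2\sigma}$ are
\begin{align*}
d_{2^{i+1}-1}(u_{2\sigma_2}^{2^{i-1}})&=\bar v_ia_{\sigma_2}^{2^{i+1}-1},\\
d_{2^{i+2}-3}(u_{2\sigma}^{2^{i-1}})&=N(\bar r_{2^i-1})a_\lambda^{2^i-1}a_\sigma^{2^{i+1}-1}
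\end{align*}
\cite[Theorem~9.9]{HHR}. Also $\bar v_ia_{\sigma_2}^{2^{i+1}-1}=0$ in homotopy for $i\ge0$, where $\bar v_0=2$ \cite{HK}.
\end{enumerate}

\subsection{The Tate spectral sequence}

The Tate spectral sequence comes from applying the Tate construction to the Whitehead tower. It is $RO(C_4)$-graded, respects restrictions, transfers and pairings, and receives a map $\varphi$ from the slice spectral sequence; see \cite[Section~2]{DLS}. We use only its pages, never its abutment.

The odd slices of $X$ vanish, so all differentials have odd length. We write
\[\delta_k=d_{2k+1}\]
and call $E_{2k+1}$ \emph{page $k$}. Let $\cS_k$ be page $k$ of the integer-graded slice spectral sequence of $X$. Let $\cE_k$ and $\cD_k$ be page $k$ of its Tate spectral sequences for $C_4$ and $C_2$.

In $\cE_k$ and $\cD_k$ the classes $a_\lambda$ and $a_{\sigma_2}$ are invertible permanent cycles. We set them equal to $1$, so that all degrees have the form $p+q\sigma$. We also omit them from the names of classes in $\cS_k$. A class of degree $p+q\sigma$ that comes from $\pi^e_{2n}X$ has
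\begin{itemize}
\item \emph{weight} $n$,
\item \emph{level} $e=p+q-n$,
\item \emph{filtration} $n-e$, and
\item \emph{stem} $p+7q$ modulo $24$.
\end{itemize}
The differential $\delta_k$ preserves $q$, raises weight by $k$, lowers level by $k+1$ and lowers stem by $1$. The region in Theorem~\ref{thm:main}(1) is that of level $\ge-2$. We abbreviate the generators as follows.
\[
\begin{array}{l|ccccccc}
\text{name}&a&t&u&r&s&x&y\\ \hline
\text{class}&a_\sigma&u_\sigma&u_\lambda&\bar r_1&\bar r_3&N\bar r_1&N\bar r_3\\
\text{degree}&-\sigma&1-\sigma&2&1&3&1+\sigma&3+3\sigma\\
\text{weight}&0&0&0&1&3&2&6\\
\text{level}&-1&0&2&0&0&0&0\\
\text{stem}&17&18&2&1&3&8&0
\end{array}
\]
Here $r$, $s$ and $t$ are permanent cycles for $C_2$, and $t^2=u_{2\sigma}$ is defined for $C_4$. Write $f'=\gamma f$, write $[f]$ for the transfer of $f$, and put $A=\F[r,r',s,s']$. Taking Tate cohomology one orbit of monomials at a time gives
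\begin{align*}
\cD_1&=A[u^{\pm1},t^{\pm1}],\\
\cE_1&=\frac{\Z/4[x,y,a,u^{\pm1},t^{\pm2}]}{(2a,\ a^2u-2t^2)}\ \oplus\ \F\{[f]\},
\end{align*}
where $f$ runs over the non-invariant monomials of $\cD_1$ up to conjugation. Thus $a^3=0$. In odd weights every class is a transfer, has even level, and is detected by restriction. We compute with the rules
\begin{gather*}
[f]=[f'],\qquad [1]=2,\qquad [t]=0,\qquad \xi[f]=[f\res\xi],\qquad \res[f]=f+f',\\
\res a=0,\qquad \res x=rr't^{-1},\qquad \res y=ss't^{-3}.
\end{gather*}

We do not assume that $X$ is a ring. The Leibniz rule holds whenever one factor comes from the same page for $B$ or $R$. This covers $a$ and all norms, which are permanent cycles. It also covers every class of weight $0$ in $\cE_k$ for $k\le7$, because $B\to X$ is an isomorphism in weights $\le6$.

\subsection{Formal group law formulas}

Put
\[z=s+s',\qquad m=ss',\qquad Q=z^2+m.\]
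Then $s^2=zs+m$ and $s^3=Qs+zm$ in $A$. The next formulas are in \cite{HSWX} and, more generally, in \cite{BHSZ}. We include a proof.

\begin{lem}\label{lem:v}
In $A$, each $v_i$ is given modulo its predecessors by
\[v_1=r+r',\qquad v_2=r^3+z,\qquad v_3=rQ,\qquad v_4=s^4s'.\]
\end{lem}

\begin{proof}
By definition $\psi(Z)=Z+_{F^\gamma}r_1Z^2+_{F^\gamma}r_3Z^4$ is a strict isomorphism $F\to F^\gamma$ of $2$-typical formal group laws, and $\psi^\gamma\circ\psi=-[-1]_F$. Work modulo the invariant ideal $(2,v_1,\dots,v_{i-1})$ and modulo $Z^{2^i+1}$. Then $[-1]_F(Z)=Z+v_iZ^{2^i}$, and the formal sums defining $\psi$ and $\psi^\gamma$ are ordinary sums. So $v_i$ is the coefficient of $Z^{2^i}$ in the composite
\[Z+(r+r')Z^2+(z+r'r^2)Z^4+(r's^2+s'r^4)Z^8+s's^4Z^{16}.\]
Now substitute $r'=r$ and then $r^3=z$.
\end{proof}

From now on $v_i$ denotes the displayed polynomial. The sequence $v_1,\dots,v_4$ is regular, since $A/(v_1,v_2)=\F[r,s]$ and $v_3,v_4$ are coprime there. By (C),
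\begin{equation}\label{eq:D}
\cD_k=A/(v_1,\dots,v_{i-1})[u^{\pm2^{i-1}},t^{\pm1}],\qquad \delta_{2^i-1}(u^{2^{i-1}})=v_i
\end{equation}
for $2^{i-1}\le k\le2^i-1$ and $i\le4$. Since $v_4$ becomes a unit when $y$ is inverted, $y^{-1}\cD_{16}=0$.

\subsection{The norm}

\begin{lem}\label{lem:norm}\hfill
\begin{enumerate}
\item If $f$ is a homogeneous element of $(2,v_1,\dots,v_i)\subset\pi^e_*X$, then $N(f)$ annihilates $\cE_k$ for $k>2(2^i-1)$.
\item Multiplication by $u^{\pm16}$ commutes with $\delta_k$ for $k\le14$. Multiplication by $u^{\pm32}$ and $t^{\pm32}$ commutes with $\delta_k$ for $k\le30$.
\end{enumerate}
\end{lem}

\begin{proof}
Regard $R$ as an $E_\infty$-ring with $C_4$-action. The norm of a $C_2$-map $S^V\to\tau_{\ge n}R$ is a $C_4$-map $S^{\operatorname{Ind}V}\to\tau_{\ge2n}R$, naturally in $n$.

For (1), lift $f$ to the same ideal in $\pi^{C_2}_{*\rho_2}R$. Let $n$ be its weight and let $j=2^i-1$. By the last sentence of (C), the map $fa_{\sigma_2}^{2j+1}$ into $\tau_{\ge2n}R$ becomes null in $\tau_{\ge2n-2j}R$. Hence its norm, a map into $\tau_{\ge4n}R$, becomes null in $\tau_{\ge4n-4j}R$. So $N(f)$ is zero on page $2j+1$ of the Tate spectral sequence of $R$.

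For (2), fact (C) shows that $u^8$ lifts to a $C_2$-map into the $E_\infty$-ring $\tau_{\le28}R$. Its norm $u^{16}t^{-16}$ lifts to the same ring, so it is a $\delta_k$-cycle for $k\le14$. The same argument with $u^{16}$ and $\tau_{\le60}R$ applies to $u^{32}t^{-32}$ for $k\le30$. By (C), $t^{16}$ and $t^{32}$ are cycles in these respective ranges.
\end{proof}

The class of $N(f)$ in $\cE_1$ is determined by the product $f\cdot\gamma f$ in $\pi^e_*X$. Expanding this product for $r_1^3+r_3+\gamma r_3$ and for $r_3^2+r_3\gamma r_3+\gamma r_3^2$ gives
\begin{equation}\label{eq:norms}
\nu:=N(v_2)=x^3+[(s^2+r^3z)t^{-3}],\qquad \theta:=N(Q)=y^2+[s^4t^{-6}].
\end{equation}
Lemmas~\ref{lem:v} and \ref{lem:norm} now give
\begin{equation}\label{eq:kill}
\nu\,\cE_7=0,\qquad x\theta\,\cE_{15}=0,\qquad y^5\,\cE_{31}=0.
\end{equation}

\section{Comparison with the Tate spectral sequence}\label{sec:compare}

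By (A) and (B), $\cS_1$ is spanned by the monomials in $x,y,a,u,t^2$ and the transfers $[fu^j]$, with $f\in A$ and $j\ge0$, that have integer degree and filtration $\ge0$. In integer degrees the map $\varphi\colon\cS_1\to\cE_1$ is therefore
\begin{itemize}
\item zero in levels $\le-3$, where $\cS_1$ consists of multiples of $a^3$;
\item injective in levels $\ge-2$ and filtrations $\ge1$;
\item surjective in levels $\ge0$ and filtrations $\ge0$.
\end{itemize}

\begin{lem}\label{lem:compare}\hfill
\begin{enumerate}
\item The map $\varphi\colon\cS_k\to\cE_k$ is injective in levels $\ge-2$ and filtrations $\ge2k-1$.
\item Let $\xi\in\cE_k$ have integer degree, level $\ge0$ and filtration $\ge0$. Lift a representative of $\xi$ to $\cS_1$. This lift survives to $\cS_k$ unless it first supports a differential with target in level $\le-3$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $k$. Part (1) on the pages before $k$ implies part (2) on page $k$, since the earlier differentials on the lift map to zero under $\varphi$.

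Now let $\zeta\in\cS_k$ be a cycle of level $\ge-2$ and filtration $\ge2k+1$, with $\varphi(\zeta)=\delta_k\xi$. Then $\xi$ has filtration $\ge0$ and level $\ge k-1$, so all earlier differentials on it land in levels $\ge-1$. By (2) it lifts to some $\tilde\xi\in\cS_k$, and by (1) we have $\zeta=\delta_k\tilde\xi$. This proves (1) on page $k+1$.
\end{proof}

The same argument recovers the $C_2$-slice spectral sequence from \eqref{eq:D}.

\begin{lem}\label{lem:upper}
For $k\le6$, a differential $\delta_k$ in $\cS_k$ with target in level $\le-3$ is computed by inverting $a$. It is thus given by the formulas
\[\delta_2(t^2)=xa^3,\qquad \delta_6(t^4)=ya^7\]
in $\F[x,y,t^2,a^{\pm1}]$, and it vanishes on classes of positive level. In levels $\le-3$, the page $\cS_7$ has basis
\begin{equation}\label{eq:exc}
y^la^jt^{8i},\qquad 3\le j\le6,\quad i\ge0,\quad 3l=j+8i.
\end{equation}
\end{lem}

\begin{proof}
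Inverting $a$ kills $2$, $u$ and the transfers, and is injective on $\cS_1$ in negative levels. By (C), the two formulas generate the localized differentials for $k\le6$.

Consider levels $\le-3$. There $\delta_1$ hits nothing, and the $\delta_2$-cycles are spanned by the monomials in $x,y,a,t^4$. Those divisible by $x$ are divisible by $xa^3$, so they are hit already in $\cS_2$. The remaining classes $y^la^jt^{4i}$ inject into the localized pages $3$ through $6$. Those with $i$ odd support $\delta_6$. Those with $i$ even and $j\ge7$ have $l\ge1$, so they are hit in $\cS_6$.
\end{proof}

We call the classes \eqref{eq:exc} \emph{exceptional}. Such a class has degree $j+16i$, so each degree contains at most one. Let $k_0\ge7$ be the least $k$ for which $\delta_k$ hits an exceptional class, or $\infty$ if there is none.

\begin{cor}\label{cor:floor}
Let $k\le30$, and let $\xi\in y^{-1}\cE_k$ have level $e$ with $1\le e\le k_0-6$. If $\delta_k\xi$ lies in level $\le-3$, then it is zero.
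\end{cor}

\begin{proof}
Multiply $\xi$ by a large power of $y$ and a power of $t^{32}$, so that it comes from $\cE_k$ and has integer degree and positive filtration. Take a lift as in Lemma~\ref{lem:compare}(2). By Lemma~\ref{lem:upper}, a nonzero differential from this lift into levels $\le-3$ must hit an exceptional class. Such a class has level $\ge-6$, so the differential would be a $\delta_j$ with $j\le e+5<k_0$. Hence there is none. The lift therefore survives to $\cS_k$ and is a $\delta_k$-cycle.
\end{proof}

\section{The differentials $d_3$ to $d_{15}$}\label{sec:short}

Put
\[b=au,\qquad c=[rt],\qquad g=u^4t^2,\qquad h_j=[s^3t^j],\]
so that $ab=2t^2$ and $b^2=2ut^2$. Let $P=\F[x,y]$ and $Y=\F[y]$. We describe a page by listing generators over $P$ or $Y$. When both $\xi$ and $2\xi$ are listed, they form a copy of $\Z/4$. We use three groups of monomials, each of index $2$ in the next:
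\[U=\langle u^8,t^4\rangle\ \subset\ \Lambda=\langle g,t^4\rangle\ \subset\ \Gamma=\langle u^4,t^2\rangle.\]

\begin{lem}\label{lem:res}
For $i=2,3,4$ and any $j$, the class $u^{2^{i-1}}t^{2j}$ does not survive to $\cE_{2^i-1}$.
\end{lem}

\begin{proof}
Otherwise its differential on that page would have odd weight and so be a transfer. Restricting and using \eqref{eq:D}, we would get $v_i\equiv f+f'$ modulo $(v_1,\dots,v_{i-1})$ for some $f\in A$. In $A/(v_1,z)=\F[r,s]$ every $f+f'$ vanishes, while $v_2,v_3,v_4$ become $r^3,rs^2,s^5$. None of these lies in the ideal generated by its predecessors.
\end{proof}

The transfers that are detected by restriction will form the groups
\begin{align*}
T_2=T_3&=\{[sf]: f\in\F[r,z,m,u^{\pm2},t^{\pm1}]\},\\
T_4=\dots=T_7&=\{[sf]: f\in\F[r,m,u^{\pm4},t^{\pm1}]\}\qquad(\text{where }z=r^3).
\end{align*}
Restriction is injective on these groups because $\res[sf]=zf$ and $\cD_k$ is a domain for $k\le7$.

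\subsection{$d_3$ and $d_5$-differentials}

\begin{prop}\label{prop:12}
The differential $\delta_1$ is multiplication by $[r]u^{-1}$ in levels $2$ modulo $4$, and is zero elsewhere. Its homology is
\[\cE_2=P\{1,2,a,a^2,b,c\}\cdot\langle u^2,t^2\rangle\ \oplus\ T_2.\]
On this page $\delta_2(u^2)=xb$, while $t^2$, $b$, $c$ and the classes in $T_2$ are cycles. Hence
\[\cE_3=\big(P\{1,a,a^2,c,2u^2,cu^2\}\oplus Y\{2,b,2u\}\big)\cdot\Gamma\ \oplus\ T_3.\]
\end{prop}

\begin{proof}
Restriction detects odd weights, so $\delta_1(u)=[r]$ and $\delta_1(t^2)=0$. For a cycle $f\in\cD_1$ we have $\delta_1[fu]=[fv_1]=[r][f]$. Since $a[r]=0$, this determines $\delta_1$.

The identities $[r]\xi=[r\res\xi]$ and $\res([r]\xi)=v_1\res\xi$ show that multiplication by $[r]$ has the same kernel as restriction. In levels $2$ modulo $4$ this kernel consists of the multiples of $a^2=2t^2u^{-1}$.

The boundaries are spanned by the classes $[fv_1]$ and by $P[r]\cdot\langle u^2,t^2\rangle$. The ring $A/v_1$ is free on $1,s$ over its invariants $\F[r,z,m]$, and $s+s'=z$. Its coinvariants are therefore $\F[r,m]\oplus s\,\F[r,z,m]$. The second summand gives $T_2$. The first gives the multiples of $[1]=2$, $[t]=0$, $[r]$ and $[rt]=c$, and the multiples of $[r]$ are boundaries. This proves the formula for $\cE_2$.

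By Lemma~\ref{lem:res}, $\delta_2(u^2t^{2j})\ne0$ for every $j$. The only nonzero class in the target group is $xbt^{2j}$. It follows that $\delta_2(t^2)=0$. As $xb$ is a boundary and $x$ acts injectively on $\cE_2$, we get $\delta_2(b)=0$. Transfers from $\cD_2$ are cycles because $\cD_2=\cD_3$. Thus $\delta_2$ sends $u^2$, $au^2$, $bu^2$ to $xb$, $2xt^2$, $2xut^2$, and it kills $a^2u^2=2ut^2$. The formula for $\cE_3$ follows.
\end{proof}

On $\cE_2$ we have $[zf]=0$ for every invariant $f$. Hence $h_j=[sQt^j]$, and \eqref{eq:norms} becomes
\begin{equation}\label{eq:norms2}
\nu=x^3+2y+[szt^{-3}],\qquad\theta=-y^2+[sz^3t^{-6}].
\end{equation}

\subsection{$d_7$ to $d_{13}$-differentials}

\begin{prop}\label{prop:35}
For $M\in\Lambda$ and $f$ a cycle in $\cD_3$,
\[\delta_3[fu^2]=[fv_2],\qquad\delta_3(u^4M)=xcu^2M,\qquad\delta_5(cu^2t^{-2}M)=x^3a^2M.\]
Up to multiples by $x$ and $y$, there are no other differentials $\delta_3$, $\delta_4$ or $\delta_5$. Moreover $\delta_6(au^4t^{-4})=\nu$.
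\end{prop}

\begin{proof}
The first formula is the transfer of \eqref{eq:D}. It replaces $T_3$ by $T_4$. For $M\in\Gamma$ it gives $\delta_3(2u^2M)=[r^3]M=xcM$ and $\delta_3(cu^2M)=[r^4t]M=0$.

For $M\in\Gamma$, the class $\delta_3(M)$ has weight $3$ and restricts to zero. So
\[\delta_3(M)=\epsilon(M)\,xcu^{-2}M\]
for a homomorphism $\epsilon\colon\Gamma\to\Z/2$. We have $\delta_3(b)=0$, since the target has odd weight and odd level. As $2c=ac=0$, the $\Gamma$-multiples of $2$, $c$, $a$, $a^2$, $b$ and $2u=b^2t^{-2}$ are cycles.

Whatever $\epsilon$ is, $\cE_4$ is spanned by $T_4$ and by multiples of the following classes by $x$, $y$ and $\Gamma$. Multiplying by these does not change the two residues shown.
\begin{equation}\label{eq:types}
\begin{array}{l|cccccccc}
&T_4&1,\,2&c&b&2u&cu^2&a^2&a\\ \hline
\text{level mod }8&0&0&0&1&2&4&6&7\\
\text{stem mod }4&\text{any}&0&3&3&2&3&2&1
\end{array}
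\end{equation}
The table shows that $\delta_4=0$. Transfers from $\cD_4=\cD_7$ are cycles for $\delta_5$ and $\delta_6$. The differential $\delta_5$ cannot hit $T_4$, on which restriction is injective. So $\delta_5$ can only go from multiples of $cu^2$ to multiples of $a^2$.

By \eqref{eq:kill}, the permanent cycles $\nu$ and $a^2\nu=x^3a^2$ vanish on $\cE_7$. Both are nonzero on $\cE_4$. By \eqref{eq:types}, $\delta_6$ cannot hit a multiple of $a^2$. So $x^3a^2$ is hit by $\delta_5$ from weight $1$, and $\nu$ is hit by $\delta_6$ from weight $0$. There is one possible source in each case:
\[\delta_5(cu^2t^{-2})=x^3a^2,\qquad\delta_6(au^4t^{-4})=\nu.\]

These two differentials determine $\epsilon$. Since $\delta_5(xcu^2t^{-2})=x^4a^2\neq0$, the class $xcu^2t^{-2}$ is not a $\delta_3$-boundary. So $\epsilon(u^4t^{-2})=0$. If $\epsilon(u^4)$ were $0$, then $u^4t^{-4}$ would survive to $\cE_6$. Then $\nu=a\,\delta_6(u^4t^{-4})$ would be a multiple of $ab=2t^2$ by \eqref{eq:types}, contradicting \eqref{eq:norms2}. So $\ker\epsilon=\Lambda$.

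The formula for $\delta_5$ follows from the Leibniz rule. The remaining classes $cu^2M$, $M\in\Lambda$, are killed by $x$. They are $\delta_5$-cycles because $x$ acts injectively on the multiples of $a^2$ in $\cE_5$.
\end{proof}

\begin{prop}\label{prop:6}
The differential $\delta_6$ is generated over $x$, $y$, $a$ and $U$ by
\begin{gather*}
\delta_6(g\xi)=ybt^4\xi\quad(\xi=1,\ b,\ bt^2),\\
\delta_6(au^4t^{-4})=\nu,\qquad\delta_6(au^4t^{-4}g)=(\nu+2y)g.
\end{gather*}
The $y$-torsion in $\cE_7$ has weight $0$. Modulo this torsion, $\cE_7$ is the sum of $T_7$ and the $Y\cdot U$-multiples of
\begin{equation}\label{eq:E7}
\begin{gathered}
1,\ 2,\ x,\ x^2,\quad a,\ ax,\ ax^2,\quad a^2,\ a^2x,\ a^2x^2,\quad bt^2,\quad cu^2,\\
xg,\ x^2g,\quad axg,\ ax^2g,\quad a^2g,\ a^2xg,\ a^2x^2g,\quad cu^2g,\quad 2u^5,\ 2u^5t^2,\\
2g,\ 2u^4,\quad c,\ ct^2,\ cg,\ cu^4.
\end{gathered}
\end{equation}
\end{prop}

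\begin{proof}
By Lemma~\ref{lem:res}, each $M\in gU$ supports a nonzero $\delta_6$. By \eqref{eq:types} the target is $ybu^{-4}t^2M$. Hence $U$ consists of cycles. The classes $b$ and $bt^2$ have level $1$ and $\cE_6$ has no $y$-torsion, so they are cycles by Corollary~\ref{cor:floor}. The formulas now follow from Proposition~\ref{prop:35} and the Leibniz rule. The other generators are transfers from $\cD_6$ or multiples of $2u$ and $cu^2$, and all of these are cycles by \eqref{eq:D} and \eqref{eq:types}.

The second line of formulas and its $a$-multiples remove $P\{a,a^2\}M$ for $M\in\Gamma\setminus\Lambda$. For $M\in\Lambda$ they kill $x^3aM$ and express $x^3M$ in terms of $2yM$ and $T_7$. The first line and its $a$-multiple send
\[g,\ ag,\ bg,\ bgt^2\qquad\text{to}\qquad ybt^4,\ 2yt^6,\ 2yut^6,\ 2yut^8,\]
and send the $x$-multiples of these sources to zero. This leaves \eqref{eq:E7}, together with the $U$-multiples of $b$, $2t^2$, $2u$ and $2ut^2$, which have weight $0$ and are killed by $y$.
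\end{proof}

\subsection{$d_{15}$-differentials}

\begin{prop}\label{prop:7}
For $M\in U$ and $f$ a cycle in $\cD_7$,
\[\delta_7[fu^4]=[frQ],\qquad\delta_7(xgM)=h_1M,\qquad\delta_7(x^2gM)=[sr^2Q]M,\]
and $\delta_7(u^{8i}t^{4j})=i\,ycg\,u^{8i-8}t^{4j}$. The other generators of $\cE_7$ are cycles.
\end{prop}

\begin{proof}
The differential $\delta_7$ preserves the level modulo $8$, so by \eqref{eq:types} it vanishes unless the level is divisible by $8$. It vanishes on the $y$-torsion, since there is no $y$-torsion in positive weight.

The first formula is the transfer of \eqref{eq:D}. Besides determining $\delta_7$ on $T_7$, it gives
\[\delta_7(2u^4)=yct^2,\qquad\delta_7(2g)=yct^4,\qquad\delta_7(cu^4)=\delta_7(cg)=0,\]
and the same for $U$-multiples. In weight $9$ the page $\cE_7$ consists of $T_7$ alone. So $\delta_7(xgM)$ is determined by its restriction $r^3QtM=\res(h_1M)$. Multiplying by $x$ gives the third formula.

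For $M\in U$ the class $\delta_7(M)$ restricts to zero, so it is $0$ or $ycu^{-4}t^2M$. In particular $xM$ and $x^2M$ are cycles. By Lemma~\ref{lem:res}, $u^8t^{4j}$ supports some $\delta_k$ with $7\le k\le14$. If $k>7$, then by \eqref{eq:types} the target is a multiple of $cu^2$ of weight $11$, or a multiple of $b$ of weight $14$. But on $\cE_7$ such multiples have weights $1$ and $0$ modulo $6$ respectively. So $k=7$ for every $j$, and the Leibniz rule gives the last formula.
\end{proof}

\section{Higher differentials I: fifty families}\label{sec:fifty}

\subsection{The page $\cE_8$}

By Proposition~\ref{prop:7}, the group $T_7$ contributes to $\cE_8$ the classes
\[[sf],\qquad f\in\F[r,m,u^{\pm8},t^{\pm1}]/(rQ),\]
modulo $Yh_1\cdot U$. Since $Q=r^6+m$ is monic in $r$, they form a free $Y$-module on generators of weight $\le9$. The class $x^2g$ is replaced by the cycle $x^2g+[rsu^4]$, which we continue to call $x^2g$. The remaining generators come from \eqref{eq:E7} and have weight $\le4$. The new $y$-torsion consists of multiples of $c$ of weight $1$.

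\begin{lem}\label{lem:invert}
For $k\ge8$, the map $\cE_k\to y^{-1}\cE_k$ is surjective in weights $\ge4$ and injective in weights $\ge k+3$.
\end{lem}

\begin{proof}
For $k=8$ this follows from the description above, as $y$ has weight $6$. Assume it for $k$. A localized cycle of weight $\ge4$ lifts to $\cE_k$, and the lift is a cycle by injectivity. A class of weight $\ge k+4$ that becomes a boundary after localization has a source of weight $\ge4$. That source lifts, so the class is a boundary by injectivity.
\end{proof}

Put $w=gu^8$, and let $\Pi=\langle y,t^4,u^{16}\rangle$ be the group of monomials generated by these three classes.

\begin{prop}\label{prop:split}
For $k\ge8$ there is a splitting of spectral sequences $y^{-1}\cE_k=\cK_k\oplus\cL_k$ with the following properties.
\begin{enumerate}
\item $\cK_8$ consists of the classes $[srf]$ with $f\in\F[r,m^{\pm1},u^{\pm8},t^{\pm1}]/(Q)$. Its only differentials are $\delta_{15}[srfu^8]=[sr^{16}f]$, for $f$ involving only powers of $u^{16}$, and $\cK_{16}=0$.
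\item $\cL_8\cong y^{-1}\cE_8/\cK_8$ has as a basis the $\Pi$-multiples of the fifty classes in Table~\ref{table}. In it $x^3=2y$. Moreover $x\cL_{15}=0$ and $\cL_{31}=0$.
\end{enumerate}
\end{prop}

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{r|l||r|l}
\text{stem}&\text{classes (level)}&\text{stem}&\text{classes (level)}\\ \hline
0&1\,(0),\ 2\,(0),\ xu^8\,(16)&12&x^2g\,(8)\\
1&ax\,(-1),\ ax^2u^8\,(15),\ h_0u^8\,(16)&13&h_2u^8\,(16),\ axw\,(23)\\
2&a^2x^2\,(-2),\ a^2u^8\,(14),\ 2u^{13}\,(26)&14&a^2xg\,(6),\ a^2x^2w\,(22),\ 2u^{13}t^2\,(26)\\
3&cu^4\,(8)&15&h_3\,(0),\ cu^{10}\,(20)\\
4&x^2w\,(24)&16&x^2\,(0),\ 2u^8\,(16)\\
5&ax^2g\,(7)&17&a\,(-1),\ axu^8\,(15)\\
6&a^2g\,(6),\ a^2xw\,(22)&18&a^2x\,(-2),\ a^2x^2u^8\,(14)\\
7&bt^2\,(1),\ h_3u^8\,(16),\ cw\,(24)&19&cu^2g\,(12),\ cu^{12}\,(24)\\
8&x\,(0),\ x^2u^8\,(16)&20&\text{none}\\
9&ax^2\,(-1),\ h_0\,(0),\ au^8\,(15)&21&h_2\,(0),\ axg\,(7),\ ax^2w\,(23)\\
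10&a^2\,(-2),\ 2u^5\,(10),\ a^2xu^8\,(14)&22&a^2x^2g\,(6),\ 2u^5t^2\,(10),\ a^2w\,(22)\\
11&cu^2w\,(28)&23&cu^2\,(4),\ bt^2u^8\,(17)
\end{array}
\]
\caption{The page $\cL_8$. Multiplication by $y$ or $t^4$ preserves stem and level. Multiplication by $u^{16}$ adds $8$ to the stem and $32$ to the level.}\label{table}
\end{table}

\begin{proof}
With $m$ inverted, the ideals $(r)$ and $(Q)$ are comaximal. So the contribution of $T_7$ to $y^{-1}\cE_8$ is the direct sum of $\cK_8$, as defined in (1), and the span of the $\langle y\rangle U$-multiples of $h_0,h_2,h_3$. Removing from \eqref{eq:E7} the sources and targets in Proposition~\ref{prop:7} gives the rest of Table~\ref{table}.

The permanent cycle $\theta$ annihilates $\cK_8$, because $\res\theta=Q^2t^{-6}$. By \eqref{eq:norms2}, multiplication by $\theta+y^2$ takes values in the transfers of multiples of $r^9$. These lie in $\cK_8$, since $2x=xc=0$. Hence $-\theta y^{-2}$ is an idempotent with kernel $\cK_8$. It commutes with all differentials, which gives the splitting. It also shows that $\theta$ is invertible on $\cL_k$, so the last claims of (2) follow from \eqref{eq:kill} and \eqref{eq:norms2}.

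The classes of $\cK_8$ are transfers from $y^{-1}\cD_8=y^{-1}\cD_{15}$. Modulo $Q$ we have $m=r^6$ and $v_4=s^3m=zm^2=r^{15}$, which is a unit. So (1) follows from \eqref{eq:D}.
\end{proof}

\subsection{A lower bound for $k_0$}

By (C), the integer-graded classes
\[\alpha=y^{32}t^{96},\qquad\beta=ay^{11}t^{32}\]
are $\delta_k$-cycles for $k\le30$ in the slice spectral sequence of $R$.

\begin{lem}\label{lem:k0}
We have $k_0\ge21$. Consequently no class of $\cL_k$ in levels $1$ through $15$ supports a differential with target in level $\le-3$.
\end{lem}

\begin{proof}
Suppose $k_0\le20$. Multiplying by powers of $\alpha$ and $\beta$, we find a class $y^la^6t^{8i}$ of arbitrarily high filtration that is hit by some $\delta_k$ with $7\le k\le20$. The source has stem $7$ and level $k-5$, between $2$ and $15$. By Lemmas~\ref{lem:compare} and \ref{lem:invert} it is nonzero in $\cE_7$ if $k=7$, and in $y^{-1}\cE_k$ otherwise. The first case is excluded by \eqref{eq:types}. In the second, $\cK_8$ lies in levels divisible by $16$, and Table~\ref{table} has no such class. The last statement now follows from Corollary~\ref{cor:floor}.
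\end{proof}

\section{Higher differentials II: $d_{19}$ to $d_{61}$}\label{sec:match}

Let $\Pi_0=\langle y,t^8,u^{16}t^4\rangle$, a subgroup of index $2$ in $\Pi$. Put $\mu=y^5u^{-16}t^{16}$, which is not in $\Pi_0$.

\begin{thm}\label{thm:L}
The differentials in $\cL_k$ are the following.
\begin{enumerate}
\item The multiples by $\Pi$ of
\begin{align*}
\delta_9(cu^4)&=ya^2x^2t^4,&\delta_9(cu^{12})&=ya^2x^2u^8t^4,\\
\delta_9(2u^5)&=h_0,&\delta_9(2u^{13})&=h_0u^8,\\
\delta_9(2u^5t^2)&=h_2,&\delta_9(2u^{13}t^2)&=h_2u^8,\\
\delta_{10}(bt^2u^8)&=ya^2x^2gt^4,&\delta_{11}(xu^8)&=y^2cu^2t^4,\\
\delta_{13}(cu^2g)&=y^2a^2xt^8,&\delta_{13}(cu^{10})&=y^2a^2xgt^4,\\
\delta_{14}(au^8\xi)&=y^2xt^8\xi,&\delta_{14}(x^2u^8)&=y^3bt^6,\\
\delta_{15}(2u^8)&=yh_3,&\delta_{17}(cw)&=y^3a^2gt^8,
\end{align*}
where $\xi$ is one of $1$, $x$, $x^2$, $a$, $ax$, $xg$, $ag$, $axg$.
\item The multiples by $\Pi\setminus\Pi_0$ of
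\begin{equation}\label{eq:cycle}
\begin{aligned}
1&\xrightarrow{\ \delta_{15}\ }yu^{-16}\cdot h_3u^8,&\qquad
h_3u^8&\xrightarrow{\ \delta_{25}\ }\mu\cdot a^2x^2w,\\
a^2x^2w&\xrightarrow{\ \delta_{30}\ }\mu\cdot ax^2w,&
ax^2w&\xrightarrow{\ \delta_{30}\ }\mu\cdot x^2w,\\
x^2w&\xrightarrow{\ \delta_{27}\ }\mu\cdot cu^2wt^{-4},&
cu^2wt^{-4}&\xrightarrow{\ \delta_{29}\ }y^5t^{12}\cdot a^2,\\
a^2&\xrightarrow{\ \delta_{30}\ }\mu\cdot a,&
a&\xrightarrow{\ \delta_{30}\ }\mu\cdot1.
\end{aligned}
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
Stem and level determine degree and weight up to multiplication by $\langle y,t^4\rangle$. In Table~\ref{table}, only $1$ and $2$ share a stem and level. Since $\cL_{31}=0$, the differentials therefore pair off the basis classes. In each pair, \emph{the stem of the source exceeds that of the target by $1$, and its level exceeds that of the target by $k+1$, where $8\le k\le30$}.

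We suppress factors from $\langle y,t^4\rangle$ in Steps 1 to 3. Each argument there applies to all such multiples, and the factors in the statement are forced by degree and weight. By Lemma~\ref{lem:norm}(2), a pair with $k\le14$ may be multiplied by any power of $u^{16}$.

\smallskip
\noindent\emph{Step 1: targets in levels $-2$ to $4$.}
There is no class in stem $23$ with level between $-15$ and $-9$. So the elements of $\Pi$ are $\delta_k$-cycles for $k\le14$. As $x\cL_{15}=0$ and $2y=x^3$, each of
\[x,\quad x^2,\quad 2,\quad ax,\quad ax^2,\quad a^2x,\quad a^2x^2\]
is hit with $k\le14$. The classes $h_0,h_2,h_3$ are transfers of permanent cycles and $y^{-1}\cD_{16}=0$, so they are hit with $k\le15$. For eight of these ten classes the table offers one source:
\begin{gather*}
au^8\to x,\qquad axu^8\to x^2,\qquad ax^2u^8\to2,\qquad a^2u^8\to ax,\\
cu^2g\to a^2x,\qquad cu^4\to a^2x^2,\qquad 2u^5t^2\to h_2,\qquad 2u^8\to h_3.
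\end{gather*}
The classes $h_0$ and $ax^2$ both have the candidates $2u^5$ and $a^2xu^8$. Now $a^2xu^8=x\cdot a^2u^8$ is a cycle for $k\le13$, so it cannot hit $h_0$. Hence
\[2u^5\to h_0,\qquad a^2xu^8\to ax^2.\]
Since $axu^8$ and $ax^2u^8$ support $\delta_{14}$, the classes $xu^8$ and $x^2u^8$ support differentials with $k\le14$. Each has one possible target:
\[xu^8\to cu^2,\qquad x^2u^8\to bt^2.\]

\smallskip
\noindent\emph{Step 2: targets in levels $6$ to $14$.}
The unpaired classes in levels $-2$ through $15$ are now $1$, $a$, $a^2$ and
\[a^2g,\quad a^2xg,\quad a^2x^2g,\quad axg,\quad ax^2g,\quad x^2g,\quad a^2x^2u^8.\]
By Lemma~\ref{lem:k0}, a differential on one of these seven could only hit $1$, $a$ or $a^2$. Stems allow only a $\delta_{14}$ from $a^2x^2u^8$ to $a$. But $\delta_{14}(a\cdot ax^2u^8)$ is a multiple of $2a=0$. So all seven are targets.

The candidates to hit $a^2g$ are $cw$ and $h_3u^8$, the latter with $k=9$. The class $h_3u^8$ is a transfer from $\cD_8=\cD_{15}$, so it is a cycle for $k\le14$. Hence $cw\to a^2g$. Taken in the following order, each of the other six has one unpaired source:
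\begin{gather*}
cu^{10}\to a^2xg,\qquad bt^2u^8\to a^2x^2g,\qquad a^2w\to axg,\\
a^2xw\to ax^2g,\qquad axw\to x^2g,\qquad cu^{12}\to a^2x^2u^8.
\end{gather*}
Indeed, the only competitors left after Step 1 occur for the third, fourth and fifth targets. They are the $u^{16}$-multiples of the first, second and fourth targets respectively, so they have just been paired.

\smallskip
\noindent\emph{Step 3: three more pairs.}
The pair $cw\to a^2g$ has $k=17$, so its $u^{16}$-multiples are not yet known. Counting these two, fourteen families remain. We sort them by stem modulo $8$:
\[
\begin{array}{c|c|c|c|c|c|c|c}
0&1&2&3&4&5&6&7\\ \hline
1&a&a^2&cu^2w&x^2w&ax^2w&a^2x^2w&h_3u^8\\
&h_0u^8&2u^{13}&&&h_2u^8&2u^{13}t^2,\ a^2g&cw
\end{array}
\]
Within a family, the stem determines the level modulo $96$. The levels of candidates below are given modulo $96$.

The class $2u^{13}$ has stem $2$ and level $26$. The candidates in stem $3$ have level $-4$, and those in stem $1$ have levels $31$ and $16$. Only the last is in range, so $2u^{13}\to h_0u^8$.

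The class $h_2u^{-8}$ has stem $5$ and level $-16$. The candidates in stem $4$ have level $24$, and those in stem $6$ have levels $-10$, $-6$ and $6$. Only the last two are in range, and the one in level $6$ is $a^2g$, which was paired in Step 2. So $2u^{-3}t^2\to h_2u^{-8}$. This has $k=9$, so it pairs the two families completely.

The class $cw$ has stem $7$ and level $24$. The remaining candidates in stem $8$ have level $32$, and those in stem $6$ have levels $-10$ and $6$. Only the last is in range. This count applies to every $\Pi$-multiple of $cw$, and completes the proof of (1).

\smallskip
\noindent\emph{Step 4: the cycle.}
Eight families remain, one in each stem modulo $8$. Each remaining class has exactly one possible target, shown in \eqref{eq:cycle}, and exactly one possible source. So the possible differentials form disjoint paths, infinite in both directions. The actual differentials are every second arrow of each path. Following eight arrows from $M\in\Pi$ leads to $\omega M$, where
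\[\omega=y^{36}u^{-112}t^{108}.\]
Thus $M$ is a target if and only if $\omega M$ is. It remains to decide which $M\in\Pi$ are targets.

Consider $y^lt^{8i}\in\cS_1$ with $3l=8i\ge0$. It survives to $\cS_7$ by (C). It is then a permanent cycle, since $\cS_7$ vanishes in levels $\le-7$. By Lemma~\ref{lem:norm}(2), every element of $\langle y,t^8,u^{32}\rangle$ is therefore a $\delta_k$-cycle for $k\le30$, and hence a target. This group and $\omega$ generate $\Pi_0$, so every element of $\Pi_0$ is a target.

In other words, $\delta_{30}(aM)=\mu M\ne0$ for all $M\in\Pi\setminus\Pi_0$. Such an $M$ cannot be a cycle for all $k\le30$, so it is a source. This decides every path. Reading off alternate arrows gives (2).
\end{proof}

\begin{rem}
The elements of $\Pi_0$ of integer degree and filtration $0$ are the powers of $y^{32}u^{96}t^{96}$, which has degree $384$. This is the period found in \cite{HSWX}. The permanent cycle $u^{16}t^4$ is the analogue of the class $u_{4\lambda}u_{2\sigma}$ at height $2$ \cite{BBHS}.
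\end{rem}

\section{Higher differentials III: the exceptional classes}\label{sec:cross}

\begin{prop}\label{prop:cross}
Let $k\ge7$, and let $\zeta\in\cS_k$ be a class for which $\delta_k\zeta$ lies in level $\le-3$. Then $\delta_k\zeta=0$ unless the image of $\zeta$ in $\cL_k$ is the source of one of the formulas
\[\delta_{21}(h_3u^8t^4M)=y^5a^6t^{16}M,\qquad\delta_{26}(a^{j-3}x^2wt^4M)=y^5a^jt^{16}M\]
with $j=3,4,5$ and $M\in\langle y,t^8\rangle$. In that case the formula gives $\delta_k\zeta$. Every exceptional class of filtration $\ge53$ is hit.
\end{prop}

\begin{proof}
First take an exceptional class $y^la^jt^{8i}$ with $l$ large. It is the product of $\beta^j$ and a permanent cycle $y^{l'}t^{8i'}$ of high filtration. The latter vanishes in $\cS_{31}$ by \eqref{eq:kill} and Lemma~\ref{lem:compare}. So the exceptional class is hit by some $\delta_k$, and $21\le k\le30$ by Lemma~\ref{lem:k0}.

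The source has stem $17j+1$ and level $k+1-j$, between $16$ and $28$. The group containing it injects into $y^{-1}\cE_k=\cL_k$, where only the families of \eqref{eq:cycle} remain. For $j=3,4,5,6$ the source must therefore be a $\langle y,t^4\rangle$-multiple of $x^2w$, $ax^2w$, $a^2x^2w$, $h_3u^8$ respectively. Degree and weight give the stated formulas. Put $k_j=26$ for $j\le5$ and $k_6=21$.

Now take any exceptional class with exponent $j$. Its product with a high power of $\alpha$ is nonzero through page $k_j$. So for $k\le k_j$, a differential hitting it is detected after multiplying by that power of $\alpha$, and is as stated.

If the class has filtration less than $2k_j+1$, no later differential can hit it. Otherwise the stated source has filtration $\ge0$ and weight $\ge16$. It lifts to $\cE_{k_j}$ by Lemma~\ref{lem:invert}. It then lifts to $\cS_{k_j}$ by Lemmas~\ref{lem:compare}(2) and \ref{lem:upper}, because it has positive level and there is no other exceptional class in the target degree. So the class is hit by $\delta_{k_j}$.
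\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The target group of $\delta_k$ has filtration $\ge2k+1$. If its level is $\ge-2$, it injects into $\cE_k$ by Lemma~\ref{lem:compare}, and its weight is at least $2k-1$. In these weights $\cE_k$ injects into $y^{-1}\cE_k$, by Section~\ref{sec:short} for $k\le7$ and by Lemma~\ref{lem:invert} for $k\ge8$. This proves (1). Part (2) is Lemma~\ref{lem:upper} together with Proposition~\ref{prop:cross}.

For (3), consider $E_{62}=\cS_{31}$ in filtrations $\ge61$. In levels $\ge-2$ it injects into $y^{-1}\cE_{31}=0$, by Lemmas~\ref{lem:compare} and \ref{lem:invert}. In levels $\le-3$ it vanishes by Proposition~\ref{prop:cross}. Any later differential would have its target in this range, so $E_{62}=E_\infty$. Finally, $\beta u^{16}$ has level $31$ and filtration $35$. It survives to $\cS_{30}$ by Lemma~\ref{lem:compare}(2) and supports a nonzero $d_{61}$ by \eqref{eq:cycle}.
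\end{proof}

\section{Summary of differentials}\label{sec:summary}

The table below locates each differential in the usual indexing $d_{2k+1}=\delta_k$.

\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|l|l}
Differential&Target in level $\ge-2$&Target in level $\le-3$\\ \hline
$d_3$&Proposition~\ref{prop:12}&\\
$d_5$&Proposition~\ref{prop:12}&Lemma~\ref{lem:upper}\\
$d_7$, $d_{11}$&Proposition~\ref{prop:35}&\\
$d_{13}$&Proposition~\ref{prop:6}&Lemma~\ref{lem:upper}\\
$d_{15}$&Proposition~\ref{prop:7}&\\
$d_{19}$, $d_{21}$, $d_{23}$, $d_{27}$, $d_{29}$&Theorem~\ref{thm:L}(1)&\\
$d_{31}$&Proposition~\ref{prop:split}, Theorem~\ref{thm:L}&\\
$d_{35}$&Theorem~\ref{thm:L}(1)&\\
$d_{43}$, $d_{53}$&&Proposition~\ref{prop:cross}\\
$d_{51}$, $d_{55}$, $d_{59}$, $d_{61}$&Theorem~\ref{thm:L}(2)&
\end{tabular}
\end{center}

To compare with the formulas of \cite{HSWX}, substitute
\[x=\bar{\mathfrak d}_1,\qquad y=\bar{\mathfrak d}_3,\qquad c=\bar s_1u_\sigma a_{\sigma_2},\qquad h_j=\bar s_3^3u_{j\sigma}a_{9\sigma_2},\]
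apply $a^2u=2t^2$, and restore the powers of $a_\lambda$ by degree. For example, $\delta_{17}(cw)=y^3a^2gt^8$ becomes
\[d_{35}(\bar s_1u_{12\lambda}u_{3\sigma}a_{\sigma_2})=2\bar{\mathfrak d}_3^3u_{3\lambda}u_{12\sigma}a_{18\lambda}.\]

\end{document}
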